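\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bw}{\mathbf w}
\newcommand{\cL}{\mathcal L}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{The inverse problem for the Lyapunov spectrum of matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions with bounded domain occur as Lyapunov spectra below the maximal exponent. The answer is the same for asymptotically sub-additive potentials on arbitrary systems of finite entropy and for products of finitely many $4\times4$ matrices: they are exactly the bounded upper semi-analytic functions. In particular, a bounded set is the set of Lyapunov exponents of a finite family of matrices if and only if it is analytic and has a largest element. Arbitrary spectra appear in dimension three, whereas in dimension two the exponents form at most two intervals. We also give the corresponding characterization for rational matrices, and construct two integer matrices whose set of Lyapunov exponents is not Borel.
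\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

This paper concerns a question raised by Feng and Huang \cite{FH10}: what can be said about the Lyapunov spectrum of matrix products when neither positivity nor irreducibility is assumed? They found exponents at which the multifractal formalism always holds. We show that in the range left open by their theorems the spectrum may be anything that measurability allows, even for finitely many triangular matrices.

We first fix the notation. Let $(X,T)$ be a topological dynamical system (TDS), that is, a continuous self-map of a compact metric space. Let $\Phi=\{\log\phi_n\}_{n=1}^\infty$, where the $\phi_n:X\to[0,\infty)$ are continuous. The potential $\Phi$ is {\it sub-additive} if $\phi_{n+m}\le\phi_n\cdot\phi_m\circ T^n$. It is {\it asymptotically sub-additive} if, for each $\epsilon>0$, there is a sub-additive potential whose $n$-th term is uniformly within $\epsilon n$ of $\log\phi_n$ for all large $n$. Write $\lambda_\Phi(x)=\lim_n\frac1n\log\phi_n(x)$ when this limit exists, and put
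$$
E_\Phi(\alpha)=\{x:\lambda_\Phi(x)=\alpha\},\qquad L_\Phi=\{\alpha\in\R:E_\Phi(\alpha)\ne\emptyset\}.
$$
The {\it Lyapunov spectrum} is $H_\Phi(\alpha)=\htop(T,E_\Phi(\alpha))$, where $\htop$ is Bowen's entropy \cite{Bow73} and $\htop(T,\emptyset)=-\infty$. Let $\overline\beta(\Phi)=\lim_n\frac1n\log\sup\phi_n$, and for $q>0$ let $P_\Phi(q)$ be the topological pressure of $q\Phi$.

The basic example is a finite family $\bM=(M_i)_{i\in\mathcal I}$ of real $d\times d$ matrices, with repetitions allowed. Here $(X,T)$ is the full shift on $\mathcal I^\N$ and $\phi_n(x)=\|M_{x|n}\|$, where $x|n=x_1\cdots x_n$ and $M_{x|n}=M_{x_1}\cdots M_{x_n}$. In this case we write $\bM$ in place of $\Phi$, and
$$
P_\bM(q)=\lim_{n\to\infty}\frac1n\log\sum_{|I|=n}\|M_I\|^q .
$$

For positive matrices \cite{Fen03} and for irreducible families \cite{Fen09}, the spectrum is a Legendre transform of the pressure. Legendre transform formulas have since been proved for elliptic cocycles \cite{DGR19} and for typical invertible cocycles \cite{Moh22,MV25}; see \cite{BM26} for Hausdorff dimensions. Without such hypotheses, Feng and Huang \cite[Theorems 1.1 and 1.3]{FH10} proved that $\overline\beta(\bM)$, when finite, is the largest element of $L_\bM$, and that
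\begin{equation}\label{e-FH}
H_\bM(\alpha)=P_\bM(t)-\alpha t\qquad\text{for }\alpha=P_\bM'(t\pm),\ t>0 .
\end{equation}
An example with diagonal $4\times4$ matrices \cite[Example 1.1]{FH10} shows that this formula can fail strictly between $P'_\bM(t-)$ and $P'_\bM(t+)$. Feng and K\"aenm\"aki \cite{FK11} then showed that the pressure and the exponents of ergodic measures are always determined by at most $d$ irreducible blocks. It is therefore natural to expect that $H_\bM$ consists of finitely many concave pieces. Our results show that this is false in the strongest possible way.

Recall that a subset of a Polish space is {\it analytic} if it is a projection of a Borel set. A function $H$ with values in $\{-\infty\}\cup[0,\infty)$ is {\it upper semi-analytic} if $\{H>t\}$ is analytic for every $t\in\R$. All Borel functions have this property. Our main results are the following three theorems.

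\begin{thm}\label{thm-1}
Let $a<b$, and let $H:(-\infty,b)\to\{-\infty\}\cup[0,\infty)$ be equal to $-\infty$ on $(-\infty,a)$. The following are equivalent.
\begin{itemize}
\item[(i)] $H$ is bounded above and upper semi-analytic.
\item[(ii)] $H=H_\Phi$ on $(-\infty,b)$ for some asymptotically sub-additive potential $\Phi$ on a TDS of finite entropy.
\item[(iii)] $H=H_\bM$ on $(-\infty,b)$ for some finite family $\bM$ of lower triangular $4\times4$ matrices, all but one of them invertible, with $\overline\beta(\bM)=b$.
\end{itemize}
\end{thm}

Thus the spectrum of a finite family can be strictly convex, or discontinuous at every point of an interval. The family in (iii) has exactly one further exponent, namely $b$, whose presence is forced by \cite[Theorem 1.1]{FH10}. Example \ref{ex-1} places an arbitrary spectrum on the whole of an interval $(P'_\bM(t-),P'_\bM(t+))$, so \eqref{e-FH} has no extension to the interior of such intervals.

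The next theorem describes the sets of exponents and identifies the first dimension in which the phenomenon occurs.

\begin{thm}\label{thm-2}
\begin{itemize}
\item[(i)] A non-empty bounded set $S\subset\R$ equals $L_\bM$ for some finite family of matrices if and only if $S$ is analytic and has a largest element.
\item[(ii)] Let $H:\R\to\{-\infty\}\cup[0,\infty)$ be bounded above, upper semi-analytic, and equal to $-\infty$ outside a bounded set. For every sufficiently large $b$ there is a finite family $\bM$ of $3\times3$ matrices with $\overline\beta(\bM)=b$ and $H_\bM=H$ on $(-\infty,b)$.
\item[(iii)] For a finite family of $2\times2$ matrices, $L_\bM$ is a union of at most two intervals.
\end{itemize}
\end{thm}

Real entries can store an infinite amount of information. The phenomenon persists, however, for integer entries. Effectively analytic (that is, $\Sigma^1_1$) sets are recalled in Section \ref{S-2.2}.

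\begin{thm}\label{thm-3}
\begin{itemize}
\item[(i)] Let $a<b$ with $e^a,e^b$ rational, and let $b\in S\subseteq[a,b]$. Then $S=L_\bM$ for some finite family of rational matrices if and only if $S$ is effectively analytic. In that case $5\times5$ matrices suffice.
\item[(ii)] There is a pair of integer matrices whose set of Lyapunov exponents is not a Borel set.
\end{itemize}
\end{thm}

\begin{re}
\begin{itemize}
\item[(i)] Our families contain a singular matrix and use cancellation between entries of opposite signs. We make no claim about families of invertible matrices or of non-negative matrices. We do not treat sets of exponents that are unbounded below, and we do not prescribe $H_\bM(b)$.
\item[(ii)] The level sets constructed for the three theorems are not forward invariant. Example \ref{ex-2} shows that an arbitrary compact set of exponents can also be obtained from points whose exponent is constant along the orbit.
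\item[(iii)] Inverse problems have been studied for spectra of measures \cite{Brl15} and of additive potentials \cite{HLT26}. The closest analogue of Theorem \ref{thm-2}(i) that we know is Barabanov's description, in terms of analytic sets, of the lower Perron exponents of a linear differential system \cite{Bar86}. There the coefficients are an arbitrary function of time, the initial vector varies, and the exponents are lower limits. The proof of Theorem \ref{thm-3} uses Post's correspondence problem \cite{Pos46}, its encoding by matrices due to Paterson \cite{Pat70}, and the link between infinite computations and $\Sigma^1_1$ sets (cf.\ \cite{Har86}).
\end{itemize}
\end{re}

The main step is to build twenty expanding affine maps of the line and a point whose bounded orbits follow the branches of a prescribed tree. Whenever an orbit reaches a vertex, the map applied there adds a new stream of digits to the expansion of the current point. The next vertex is reached when one of these digits coincides in position with a digit of the initial point. An arithmetic condition of Sidon type excludes all other coincidences.

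The paper is organized as follows. Section \ref{S-2} contains preliminaries and the necessity part of Theorem \ref{thm-1}. Section \ref{S-3} reduces the problem to the growth of a single vector. Sections \ref{S-4} and \ref{S-5} treat real and rational matrices respectively. Section \ref{S-6} gives two examples, and Appendix \ref{A} deals with dimension two.

\section{Preliminaries}\label{S-2}

\subsection{Topological entropy}
Bowen's entropy is monotone, and the entropy of a countable union is the supremum of the entropies. On a full shift it is the Hausdorff dimension for the metric in which cylinders of length $n$ have diameter $e^{-n}$. In particular it is unchanged when a fixed word is prefixed to all points of a set.

For a Borel probability measure $\mu$ on $X$, not necessarily invariant, let
$$
\underline h_\mu=\int\lim_{\epsilon\to0}\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\epsilon))\,d\mu(x),
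$$
where $B_n(x,\epsilon)$ is the Bowen ball.

\begin{thm}[\cite{FH12}]\label{thm-FH}
If $\htop(T)<\infty$ and $Z\subseteq X$ is a non-empty Borel set, then $\htop(T,Z)=\sup\{\underline h_\mu:\mu(Z)=1\}$.
\end{thm}

\begin{pro}\label{pro-nec}
If $\htop(T)<\infty$, then $H_\Phi$ is bounded above and upper semi-analytic. In particular $L_\Phi$ is analytic.
\end{pro}

\begin{proof}
Clearly $H_\Phi\le\htop(T)$. The set $\{(\alpha,x):\lambda_\Phi(x)=\alpha\}$ is Borel. By \cite[Theorem 17.25]{Kec95}, the maps $(\alpha,\mu)\mapsto\mu(E_\Phi(\alpha))$ and $\mu\mapsto\underline h_\mu$ are Borel. By Theorem \ref{thm-FH}, $\{H_\Phi>t\}$ is the projection of the Borel set
$$
\{(\alpha,\mu):\ \mu(E_\Phi(\alpha))=1,\ \underline h_\mu>t\}.
$$
Finally $L_\Phi=\{H_\Phi>-1\}$.
\end{proof}

\subsection{Analytic sets}\label{S-2.2}
Consider the countable alphabet $\{0,1\}^2\times\N$. A tree over it is a set of finite words that contains the empty word and is closed under taking prefixes. A set $A\subseteq[0,1]^2$ is analytic if and only if, for some such tree $\mathcal T$,
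\begin{equation}\label{e-tree}
A=\Big\{\sum_{n\ge1}2^{-n}\mathbf d_n:\ (\mathbf d_n,k_n)_{n\ge1}\text{ is an infinite path of }\mathcal T\Big\}.
\end{equation}
It is {\it effectively analytic} if $\mathcal T$ can be chosen decidable. A set $S\subseteq[a,b]$, with $a,b$ computable, is effectively analytic if $\{(u,0):a+(b-a)u\in S\}$ is. Projections of arithmetical sets are effectively analytic. Some effectively analytic sets are not Borel, for instance the set of ill-founded trees, coded as a subset of the middle-third Cantor set. See \cite{Kec95,Mos09} for these facts.

\begin{lem}\label{lem-z}
Let $A\subseteq[0,1]^2$ be analytic. There is a map $z=(z_1,z_2)$ from finite binary words to $[0,1]^2$ with the following properties.
\begin{itemize}
\item[(i)] If $\gamma\in\{0,1\}^\N$ and $z_1(\gamma|m)$ converges, then $z(\gamma|m)$ converges to a point of $A$.
\item[(ii)] Every point of $A$ is such a limit.
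\item[(iii)] $2^{|\sigma|}z(\sigma)\in\mathbb Z^2$ for each word $\sigma$, and $z$ is computable if $A$ is effectively analytic.
\end{itemize}
\end{lem}

\begin{proof}
Take $\mathcal T$ as in \eqref{e-tree}. Identify the letters of $\{0,1\}^2\times\N$ computably with the blocks $0^i1$, $i\ge0$. The complete blocks of a binary word $\sigma$ then spell a word $(\mathbf d_n,k_n)_n$. Let $r(\sigma)$ be the length of its longest prefix in $\mathcal T$, and set
$$
z(\sigma)=\sum_{n\le r(\sigma)}2^{-n}\mathbf d_n+2^{-r(\sigma)}\,(|\sigma|\bmod 2,\ 0).
$$
The sequence $r(\gamma|m)$ is non-decreasing. If it tends to infinity, then $\gamma$ spells an infinite path of $\mathcal T$, and $z(\gamma|m)$ tends to the corresponding point of $A$. Every path occurs in this way. If the sequence is bounded, then $z_1(\gamma|m)$ eventually alternates between two different values. Property (iii) is clear.
\end{proof}

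\section{From symbolic averages to matrix products}\label{S-3}

Let $\cL$ be a finite alphabet and let $\chi=(\chi_1,\chi_2):\cL\to\{0,1\}^2$. For a non-empty word $I$, let $\overline\chi(I)$ be the average of $\chi$ over the letters of $I$.

\begin{de}
A set $Y\subseteq\cL^\N$ is a {\it model} of $A\subseteq[0,1]^2$ if:
\begin{itemize}
\item[(M1)] the elements of $Y$ have $e^{o(n)}$ different prefixes of length $n$;
\item[(M2)] whenever $y\in Y$ and $\overline\chi_1(y|n)$ converges, $\overline\chi(y|n)$ converges to a point of $A$;
\item[(M3)] every point of $A$ is such a limit.
\end{itemize}
Let $\psi:[0,1]\to(-\infty,0]$ be affine and strictly increasing. A {\it test} for $Y$ with rate $\psi$ consists of square matrices $(G_\ell)_{\ell\in\cL}$ whose products are uniformly bounded, and a row vector $\bw$, such that
\begin{equation}\label{e-test}
\frac1n\log\|\bw G_{y|n}\|=
\begin{cases}\psi(\overline\chi_1(y|n))+o(1)&\text{if }y\in Y,\\ o(1)&\text{if }y\notin Y.\end{cases}
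\end{equation}
\end{de}

Given a model, a test, a real number $b$ and an integer $Q\ge2$, we define a family $\bM$ as follows. Form an alphabet $\widehat\cL$ by replacing each letter with $\chi_2(\ell)=1$ by $Q$ copies, which inherit $\chi(\ell)$ and $G_\ell$. Put $k=\#\widehat\cL$. Add one more letter $*$, and set
\begin{equation}\label{e-M}
M_\ell=e^b\begin{pmatrix}G_\ell&0\\0&1\end{pmatrix}\quad(\ell\in\widehat\cL),\qquad
M_*=e^b\begin{pmatrix}0&0\\ \bw&0\end{pmatrix}.
\end{equation}

\begin{pro}\label{pro-red}
We have $\overline\beta(\bM)=b\in L_\bM$ and $P_\bM(q)=\log k+bq$ for $q>0$. For $\alpha<b$,
\begin{equation}\label{e-H}
H_\bM(\alpha)=\sup\{v\log Q:\ (u,v)\in A,\ b+\psi(u)=\alpha\},
\end{equation}
where $\sup\emptyset=-\infty$.
\end{pro}

\begin{proof}
For words $I,J$ over $\widehat\cL$ we have
\begin{equation}\label{e-prod}
\|M_I\|\asymp e^{b|I|},\qquad
M_{I*J}=e^{b|I*J|}\begin{pmatrix}0&0\\ \bw G_J&0\end{pmatrix},\qquad M_{*J*}=0 .
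\end{equation}
There are $k^n$ words of length $n$ without $*$, and $nk^{n-1}$ with exactly one $*$. This gives the first assertions.

Let $\alpha<b$, and let $\widehat Y\subseteq\widehat\cL^\N$ be the preimage of $Y$. By \eqref{e-test} and \eqref{e-prod}, $E_\bM(\alpha)$ is empty unless $\alpha=b+\psi(u)$ for some $u\in[0,1]$. In that case it is the union over all $I$ of the sets $I*Z$, where
$$
Z=\{y\in\widehat Y:\ \overline\chi_1(y|n)\to u\}.
$$
Put $A_u=\{v:(u,v)\in A\}$. By (M2) and (M3), $Z$ is empty exactly when $A_u$ is. Suppose that they are not empty.

Let $v\in A_u$, and take $y\in Y$ with $\overline\chi(y|n)\to(u,v)$. Choose the copies of the letters of $y$ independently and uniformly. This defines a probability measure on $Z$ that gives mass at most $Q^{-nv+o(n)}$ to each cylinder of length $n$. By the mass distribution principle, $\htop(T,Z)\ge v\log Q$.

Now let $v>\sup A_u$. By (M2), $Z$ is covered by the sets
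$$
\{y\in\widehat Y:\ \overline\chi_2(y|n)\le v\text{ for all }n\ge m\},\qquad m\in\N .
$$
By (M1), each of them meets at most $e^{o(n)}Q^{nv}$ cylinders of length $n$. Hence $\htop(T,Z)\le v\log Q$.
\end{proof}

\section{Lyapunov spectra of real matrices}\label{S-4}

In this section we construct, for every analytic set, a model that has a test of dimension two. In Sections \ref{S-4.1} and \ref{S-4.2}, $z$ is an arbitrary map from finite binary words to $[0,1]^2$.

\subsection{A tree with independent lengths}\label{S-4.1}
We call $c\in\{0,1,2,3\}$ a {\it color}. Let $c\mapsto\chi(c)$ be a bijection onto $\{0,1\}^2$, and put $s_c=2-\chi_1(c)\in\{1,2\}$. For $(u,v)\in[0,1]^2$, let $w_c(u,v)$ be the probability of the outcome $\chi(c)$ for two independent bits with means $u$ and $v$. Then
\begin{equation}\label{e-w}
\sum_cw_c(u,v)=1,\qquad\sum_cw_c(u,v)\chi(c)=(u,v).
\end{equation}

Let $\mathcal V$ consist of a root $o$ and of all triples $(j,c,\sigma)$, where $j\ge1$, $c$ is a color, and $\sigma$ is a binary word of length $\lfloor\log_2j\rfloor$. For $e\in\mathcal V$ and $\epsilon\in\{0,1\}$ define the child $e\epsilon$ by $o\epsilon=(1,0,\varnothing)$ and
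$$
(j,c,\sigma)\epsilon=\begin{cases}(j,c+1,\sigma)&\text{if }c<3,\\
(j+1,0,\sigma\epsilon)&\text{if $c=3$ and $j+1$ is a power of $2$},\\
(j+1,0,\sigma)&\text{otherwise.}\end{cases}
$$
This makes $\mathcal V$ a tree, in which $e0=e1$ for most $e$. We write $e\preceq e'$ if $e$ equals $e'$ or is an ancestor of it. The next lemma is proved by the greedy method used for Sidon sets in \cite{MC44}.

\begin{lem}\label{lem-sidon}
There are even positive integers $n_e$, for $e=(j,c,\sigma)\ne o$, with
\begin{equation}\label{e-n}
n_e=j^9w_c(z(\sigma))+O(j^8)
\end{equation}
and the following property. Put $N_e=s_cn_e$, $R_o=0$ and $R_{e\epsilon}=R_e+N_{e\epsilon}$. Then:
\begin{itemize}
\item[(G1)] if $e\preceq e'$ and $R_e+N_f=R_{e'}+N_{f'}$, then $e=e'$ and $f=f'$;
\item[(G2)] if $R_h=R_e+N_f$, then $h=f$ and $f$ is a child of $e$.
\end{itemize}
In particular $e\mapsto R_e$ is injective.
\end{lem}

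\begin{proof}
Injectivity follows from (G2), on $\mathcal V$ or on any subtree containing the root. Indeed $R$ vanishes only at $o$, and $R_f=R_e+N_f$ if $e$ is the parent of $f$.

We treat the vertices one at a time, in lexicographic order of $(j,c)$. Suppose that (G1) and (G2) hold among the vertices already treated. Let $g=(j,c,\sigma)$ be the next vertex; it is a leaf of the enlarged subtree. Each forbidden equation that involves $g$ is linear in the unknown $N_g$. We claim that if the coefficient of $N_g$ is zero, then the equation is false for every $N_g>0$.

Consider (G1). If $e=e'$, the equation is $N_f=N_{f'}$ with $f\ne f'$. The coefficient vanishes only if $f$ and $f'$ have both been treated, and then the equation is false by induction. If $e\neq e'$, then $e\ne g$. The coefficient vanishes only if $f=g$ and exactly one of $e',f'$ is $g$. The equation then reads $N_g=(R_{e'}-R_e)+N_{f'}$, and its right side is larger than $N_g$.

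Consider (G2). The coefficient vanishes only if $h=e=g\neq f$ or $h=f=g\ne e$. In the first case the equation says $N_f=0$. In the second it says that $R_e$ is the value of $R$ at the parent of $g$. By injectivity $e$ is that parent, so the equation is not forbidden. This proves the claim.

Thus each forbidden equation excludes at most one value of $n_g$. There are at most $4j^2+1$ vertices so far, hence $O(j^8)$ equations. We can therefore choose an even $n_g>0$ satisfying \eqref{e-n}.
\end{proof}

\subsection{A test of dimension two}\label{S-4.2}
Let $\cL$ consist of the twelve letters $(c,t)$ with $t\in\{0,1,2\}$, and the eight letters $(c,3,\epsilon)$ with $\epsilon\in\{0,1\}$. We call $c$ the color and the second entry the {\it signal} of the letter, and we put $\chi(\ell)=\chi(c)$. Let
$$
D_\epsilon=\{N_{e\epsilon}:e\in\mathcal V\},\qquad\epsilon=0,1.
$$

Fix a binary sequence $(\epsilon_i)_{i\ge0}$ with $\epsilon_0=0$. It determines a branch $e_0=o$, $e_{i+1}=e_i\epsilon_i$. For $i\ge0$ and $p\ge1$ put
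$$
\omega_i(p)=\#\{h\in\mathcal V:R_h=p\}+2\,\#\{l\le i:\ p-R_{e_l}\in D_{\epsilon_l}\}.
$$
Both cardinalities are at most $1$, by injectivity and by (G1) respectively. So $\omega_i(p)\in\{0,1,2,3\}$. Moreover $\omega_i(p)=0$ for odd $p$, because all $N_e$ are even. The key property is that
\begin{equation}\label{e-key}
\text{for }p>R_{e_i},\qquad\omega_i(p)=3\iff p=R_{e_{i+1}} .
\end{equation}
Indeed, $\omega_i(p)=3$ means that $p=R_h=R_{e_l}+N_{e\epsilon_l}$ for some $h,e\in\mathcal V$ and $l\le i$. By (G2), $h=e\epsilon_l$ and $e=e_l$, so $h=e_{l+1}$. Since $p>R_{e_i}$, we get $l=i$. The converse is clear.

We associate with $(\epsilon_i)$ a sequence $y\in\cL^\N$, made of consecutive {\it runs} $i=0,1,\dots$. Let $c$ be the color of $e_{i+1}$. Run $i$ consists of $n_{e_{i+1}}$ letters of color $c$. Its $m$-th letter has signal $\omega_i(R_{e_i}+ms_c)$. By \eqref{e-key} this signal is $3$ exactly for the last letter, which we take to be $(c,3,\epsilon_{i+1})$. Let $Y$ be the set of all sequences obtained in this way. It is compact, because $y$ depends continuously on $(\epsilon_i)$. A word is {\it admissible} if it is a prefix of an element of $Y$.

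Fix a real number $B\ge100$, and let
$$
\theta=\sum_{h\ne o}B^{-R_h},\qquad\theta_\epsilon=2\sum_{N\in D_\epsilon}B^{-N},\qquad\xi_0=\theta+\theta_0 .
$$
Writing $c^+=c+1\bmod4$, define affine maps of $\R$ by
\begin{align*}
F_{(c,t)}(\xi)&=B^{s_c}(\xi-4c/B)-t+4c/B,\\
F_{(c,3,\epsilon)}(\xi)&=B^{s_c}(\xi-4c/B)-3+4c^+/B+\theta_\epsilon .
\end{align*}
Then $F_\ell(\xi)=(\xi-\tau_\ell)/\rho_\ell$, where $\rho_\ell=B^{-s_c}$ and $|\tau_\ell|\le15/B$. Set
$$
G_\ell=\begin{pmatrix}1&0\\-\tau_\ell&\rho_\ell\end{pmatrix},\qquad\bw=(\xi_0,1),
$$
so that $(\xi,1)G_\ell=\rho_\ell\,(F_\ell(\xi),1)$. For a word $I$, the product $G_I$ has the same form. Its entry $\rho_I$ is the product of the $\rho_\ell$, and
\begin{equation}\label{e-tau}
|\tau_I|\le15/(B-1)<1/4 .
\end{equation}
In particular the products are bounded. We use the maximum norm on vectors.

\begin{pro}\label{pro-test}
Let $I$ be a word over $\cL$ and let $I^*$ be its longest admissible prefix. Then
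$$
\tfrac12B^{-2}\rho_{I^*}\le\|\bw G_I\|\le\rho_{I^*}.
$$
\end{pro}

\begin{proof}
Take $y\in Y$ beginning with $I^*$. Then $I^*$ consists of the runs before some run $i$, followed by $m$ letters of run $i$, where $0\le m<n_{e_{i+1}}$. Let $c$ be the color of run $i$, and put $p=R_{e_i}+ms_c$. We claim that $\bw G_{I^*}=\rho_{I^*}(\xi,1)$ with
\begin{equation}\label{e-orbit}
\xi=\frac{4c}B+\sum_{r\ge1}\omega_i(p+r)B^{-r}.
\end{equation}
For the empty word this is the definition of $\xi_0$. Suppose that it holds for some prefix of $y$. If $s_c=2$, then $p$ is even and $\omega_i(p+1)=0$. So in both cases
$$
B^{s_c}(\xi-4c/B)=\omega_i(p+s_c)+\sum_{r\ge1}\omega_i(p+s_c+r)B^{-r}.
$$
The next letter of $y$ subtracts the first term on the right. If this letter ends the run, it also adds $\theta_{\epsilon_{i+1}}$, which turns $\omega_i$ into $\omega_{i+1}$. This proves \eqref{e-orbit} by induction. In particular $0\le\xi<1/4$.

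Write $I=I^*J$. Then $\bw G_I=\rho_{I^*}(\xi-\tau_J,\rho_J)$. By \eqref{e-tau} this gives the upper bound, and it gives the lower bound when $J$ is empty.

Otherwise $J=\ell J'$, where $I^*\ell$ is not admissible. If $c'$ and $t'$ are the color and signal of $\ell$, this means that $(c',t')\ne(c,\omega_i(p+s_c))$. By \eqref{e-orbit}, $F_\ell(\xi)=\Delta+\delta$, where $0\le\delta\le17/(B-1)<1/4$ and
$$
\Delta=\begin{cases}4(c-c')+\omega_i(p+1)-t'&\text{if }s_{c'}=1,\\
B\big(4(c-c')+\omega_i(p+1)\big)+\omega_i(p+2)-t'&\text{if }s_{c'}=2.\end{cases}
$$
If $c'\ne c$, then $|\Delta|\ge1$ because $t'$ and the values of $\omega_i$ lie in $\{0,1,2,3\}$. If $c'=c$, then $\Delta=\omega_i(p+s_c)-t'$ is a non-zero integer. Hence $|F_\ell(\xi)|\ge3/4$. The first coordinate of $\bw G_I$ is $\rho_{I^*}\rho_\ell(F_\ell(\xi)-\tau_{J'})$, and by \eqref{e-tau} its modulus is at least $\frac12B^{-2}\rho_{I^*}$.
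\end{proof}

We have $\log\rho_I=-|I|\,(2-\overline\chi_1(I))\log B$. Since $Y$ is closed, a sequence outside $Y$ has a longest admissible prefix. Proposition \ref{pro-test} therefore shows that $(G_\ell),\bw$ is a test for $Y$ with rate
\begin{equation}\label{e-psi}
\psi_B(u)=-(2-u)\log B .
\end{equation}

We finally record the averages along $y\in Y$. The words $\sigma$ on the branch $(e_i)$ are the prefixes of some $\gamma\in\{0,1\}^\N$, and every $\gamma$ occurs. Call the four runs belonging to vertices $(j,\cdot,\cdot)$ the $j$-th {\it round}. By \eqref{e-w} and \eqref{e-n}, for $2^m\le j<2^{m+1}$ the $j$-th round is a word $I_j$ with
\begin{equation}\label{e-round}
|I_j|=j^9+O(j^8),\qquad\overline\chi(I_j)=z(\gamma|m)+O(1/j),
\end{equation}
uniformly in $y$.

\subsection{Proofs of Theorem \ref{thm-1} and Theorem \ref{thm-2}(i), (ii)}

\begin{lem}\label{lem-model}
If $z$ is given by Lemma \ref{lem-z}, then $Y$ is a model of $A$.
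\end{lem}

\begin{proof}
An admissible word of length $n$ contains $O(n^{1/10})$ runs and is determined by one bit per run. This gives (M1).

By \eqref{e-round}, each round is negligible in length compared with all earlier rounds together. Hence if $z(\gamma|m)$ converges, then $\overline\chi(y|n)$ converges to the same point. This gives (M3).

Suppose that $\overline\chi_1(y|n)\to u$. The rounds with $2^m\le j<2^{m+1}$ occupy an interval of times $(T_m,T_{m+1}]$ with $T_{m+1}/T_m\to2^{10}$. So the average of $\chi_1$ over this interval tends to $u$. By \eqref{e-round}, $z_1(\gamma|m)\to u$. Now (M2) follows from Lemma \ref{lem-z}(i) and the preceding paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{pro-nec}. Assume (i). Choose an integer $Q\geq 2$ with $\log Q\ge\sup H$, and let $\psi(u)=-(b-a)(1-u)$. Put $\widetilde H(u)=H(b+\psi(u))$, with the convention $H(b)=-\infty$, and
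\begin{equation}\label{e-A}
A=\big(\{\widetilde H\ge0\}\times\{0\}\big)\ \cup\bigcup_{r\in\mathbb Q\cap(0,1)}\{\widetilde H>r\log Q\}\times\{r\}.
\end{equation}
This set is analytic, and the right side of \eqref{e-H} equals $H(\alpha)$ for every $\alpha<b$.

Let $Y$ be the model of $A$ from Lemma \ref{lem-model}, and take $B\ge\max\{100,e^{b-a}\}$. Consider the $3\times3$ matrices and the vector
$$
\diag\big(G_\ell,\ e^{\psi(\chi_1(\ell))}\big),\qquad(\bw,1).
$$
Since $\rho_\ell\le e^{a-b}\le e^{\psi(\chi_1(\ell))}\le1$, Proposition \ref{pro-test} shows that they form a test for $Y$ with rate $\psi$. The matrices \eqref{e-M} are then lower triangular of size $4$, and only $M_*$ is singular. Proposition \ref{pro-red} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}(i) and (ii)]
In (i), necessity follows from Proposition \ref{pro-nec} and \cite[Theorem 1.1]{FH10}. For sufficiency, apply Theorem \ref{thm-1} with $b=\max S$, taking $H=0$ on $S\setminus\{b\}$ and $H=-\infty$ elsewhere.

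For (ii), suppose that $H=-\infty$ outside $[a,a']$. If $b$ is large, then $B=e^{b-a'}$ satisfies $B\ge100$ and $[a,a']\subseteq b+\psi_B([0,1])$. Define $A$ by \eqref{e-A} with $\psi_B$ in place of $\psi$, and apply Proposition \ref{pro-red} to the test $(G_\ell),\bw$ of dimension two.
\end{proof}

\section{Lyapunov exponents of rational matrices}\label{S-5}

The numbers $\theta,\theta_0,\theta_1$ are no longer available. We replace them by a machine whose computation is checked by the matrices.

\subsection{A test for computations}
Consider a non-deterministic one-tape Turing machine with a finite tape, to which a blank cell $\square$ is appended when the head moves past the right end. Write a configuration with $N$ cells as the word
$$
g_1\cdots g_{i-1}\,(q,g_i)\,g_{i+1}\cdots g_N\,\#,
$$
where $q$ is the state and cell $i$ is scanned. Let $C_0$ be the initial configuration.

The alphabet $\cL$ consists of the following pairs of words $\ell=(U_\ell,V_\ell)$, in which $g,h$ denote tape symbols:
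\begin{itemize}
\item the copying letters $(g,g)$ and $(\#,\#)$;
\item $\big((q,g)h,\ g'(q',h)\big)$ and $\big((q,g)\#,\ g'(q',\square)\#\big)$, for each instruction that replaces $(q,g)$ by $(q',g')$ and moves right;
\item $\big(h(q,g),\ (q',h)g'\big)$, for each such instruction that moves left.
\end{itemize}
Let $Y$ be the set of $y\in\cL^\N$ such that
\begin{equation}\label{e-post}
U_{y_1}U_{y_2}\cdots=C_0V_{y_1}V_{y_2}\cdots .
\end{equation}
The symbol $\#$ can occur in $U_\ell$ only at the end. So \eqref{e-post} forces the $U$-words of an initial block of $y$ to spell $C_0$ exactly. Precisely one letter of this block is not a copying letter, and the $V$-words of the block spell a successor $C_1$ of $C_0$. The rest of $y$ satisfies \eqref{e-post} with $C_1$ in place of $C_0$. Thus the elements of $Y$ correspond to the infinite computations, and a configuration with $N$ cells contributes a block of $N$ letters.

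Let $e^a<e^b$ be rational and let $\psi(u)=-(b-a)(1-u)$. Take an integer $B\ge e^{b-a}$ so large that the symbols occurring in configurations can be identified with distinct digits in $\{0,\dots,B-2\}$. For a word $W=d_1\cdots d_r$ of such digits, put $[W]=\sum d_jB^{-j}$. Define rational $4\times4$ matrices and a rational vector by
\begin{gather*}
(\xi_1,\xi_2,\xi_3,\xi_4)G_\ell=\big(\xi_1-[U_\ell]\xi_2+[V_\ell]\xi_3,\ B^{-|U_\ell|}\xi_2,\ B^{-|V_\ell|}\xi_3,\ e^{\psi(\chi_1(\ell))}\xi_4\big),\\
\bw=\big([C_0],\ 1,\ B^{-|C_0|},\ 1\big).
\end{gather*}

\begin{lem}\label{lem-post}
For any $\chi:\cL\to\{0,1\}^2$, these data form a test for $Y$ with rate $\psi$.
\end{lem}

\begin{proof}
The products are bounded, since the second and third coordinates contract geometrically. The first coordinate of $\bw G_{y|n}$ is
$$
[C_0V_{y_1}\cdots V_{y_n}]-[U_{y_1}\cdots U_{y_n}].
$$
The second and third coordinates lie in $(0,B^{-n}]$, and the fourth is $e^{n\psi(\overline\chi_1(y|n))}\in[B^{-n},1]$. If $y\in Y$, the two bracketed words have length at least $n$ and are prefixes of one sequence. The first coordinate then has modulus at most $B^{-n}$. If $y\notin Y$, it tends to a non-zero limit, because expansions without the digit $B-1$ are unique.
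\end{proof}

\subsection{The machine}

\begin{lem}\label{lem-machine}
If $A\subseteq[0,1]\times\{0\}$ is effectively analytic, then the machine and $\chi$ can be chosen so that $Y$ is a model of $A$.
\end{lem}

\begin{proof}
Let $z$ be the computable map of Lemma \ref{lem-z}, and fix a Turing machine that computes $z_1$. The tape of our machine has a work track and a binary {\it display} track. Put $\chi_2=0$. Let $\chi_1$ be the display bit of $g$ on a copying letter $(g,g)$, and $0$ on all other letters. The average of $\chi_1$ over the block of a configuration with $N$ cells is then the density of ones on its display, up to $2/N$.

The machine works in stages $m=0,1,\dots$ and guesses a sequence $\gamma\in\{0,1\}^\N$. When stage $m$ begins, the work track holds $\gamma|m$ and $z_1(\gamma|m)$. The machine records the current tape length $N_m$ and guesses $\gamma_{m+1}$; it makes no other guesses. It then repeats the following cycle.
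\begin{enumerate}
\item Append one cell, and let $N$ be the new length.
\item Change the display to $\lfloor Nz_1(\gamma|m)\rfloor$ ones followed by zeros, altering only the bits that need to be altered.
\item If $N\ge2^{N_m^2}$, simulate $\lfloor\log_2N\rfloor$ steps of the computation of $z_1(\gamma|(m+1))$. If that computation halts, store the result and begin stage $m+1$.
\end{enumerate}
The stored data and the counters occupy $O(\log N)$ cells. So if the initial tape is long enough, cells are appended only in step (1). Every stage ends, and every $\gamma$ occurs.

In $n$ steps the machine makes $O(\log n)$ guesses, which gives (M1).

During stage $m$, the density of the display is $z_1(\gamma|m)+O(1/N)$ after the first cycle. During the first cycle it lies between $z_1(\gamma|(m-1))$ and $z_1(\gamma|m)$, up to $O(1/N)$. Block lengths increase by at most one at a time, so the block containing the $n$-th letter has length $O(\sqrt n)$. Consequently, if $z_1(\gamma|m)$ converges, then $\overline\chi_1(y|n)$ converges to the same limit. This gives (M3).

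No configuration is repeated, since otherwise there would be an infinite computation on a bounded tape. Hence at most $K^{N_m}$ letters are produced up to the end of the first cycle of stage $m$, where $K$ is a constant. Stage $m$ itself produces at least $2^{N_m^2}$ letters. So at the end of stage $m$ we have $\overline\chi_1(y|n)=z_1(\gamma|m)+o(1)$. If $\overline\chi_1(y|n)$ converges, then so does $z_1(\gamma|m)$, and Lemma \ref{lem-z}(i) gives (M2).
\end{proof}

\subsection{Proof of Theorem \ref{thm-3}}

\begin{proof}[Proof of part (i)]
For rational matrices the relation $\lambda_\bM(x)=\alpha$ is arithmetical in $(\alpha,x)$, so $L_\bM$ is effectively analytic. Conversely, let $S$ be effectively analytic. Apply Lemmas \ref{lem-machine} and \ref{lem-post} to $A=\{(u,0):a+(b-a)u\in S\}$. The matrices \eqref{e-M} are rational of size $5$, and $L_\bM=S$ by Proposition \ref{pro-red}.
\end{proof}

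\begin{proof}[Proof of part (ii)]
In part (i), take a set $S$ that is not Borel. Multiplying all matrices by a common denominator only translates $L_\bM$. We thus obtain integer matrices $M_0=M_*,M_1,\dots,M_k$ that satisfy \eqref{e-prod} for some $b$, with $L_\bM$ not Borel.

Consider the binary codewords $W_i=110^{i+1}10^{k+1-i}$, $0\le i\le k$, all of length $r=k+5$. In a concatenation of codewords, $11$ occurs only at the beginning of a codeword. Define integer matrices $A_0,A_1$ with $5\times5$ blocks, indexed by the proper prefixes $p$ of codewords, including the empty word. The block $(p,p\epsilon)$ of $A_\epsilon$ is the identity if $p\epsilon$ is a proper prefix. The block $(p,\varnothing)$ is $M_i$ if $p\epsilon=W_i$. All other blocks are zero.

Let $x\in\{0,1\}^\N$. Block row $p$ of $A_{x|n}$ is eventually zero unless $px=W_{i_1}W_{i_2}\cdots$. In that case its only possible non-zero block is $M_{i_1\cdots i_j}$, where $j=\lfloor(n+|p|)/r\rfloor$. The positions of $11$ in $x$ determine $|p|$ and $i_2,i_3,\dots$, so only $i_1$ can depend on $p$.

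By \eqref{e-prod}, one of these rows dominates the others, up to a constant factor, for all large $n$. Indeed, if $0$ does not occur among $i_2,i_3,\dots$, then any $i_1\ne0$ gives the maximal order $e^{bj}$. If $0$ does occur, then $i_1=0$ eventually gives zero, and all other $i_1$ eventually give the same product. Hence $L_{(A_0,A_1)}\subseteq r^{-1}L_\bM$. If $x$ is itself a concatenation of codewords, then only $p=\varnothing$ contributes, which gives the reverse inclusion. So $L_{(A_0,A_1)}=r^{-1}L_\bM$ is not Borel.
\end{proof}

\section{Examples}\label{S-6}

The first example shows that nothing can be added to \eqref{e-FH} between the two one-sided derivatives, even when no product of the matrices vanishes.

\begin{ex}\label{ex-1}
Let $H:(a,b)\to\{-\infty\}\cup[0,\infty)$ be bounded above and upper semi-analytic. There are a finite family $\bM'$ of $5\times5$ matrices with no zero product, and a number $t>0$, such that
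$$
P'_{\bM'}(t-)=a,\qquad P'_{\bM'}(t+)=b,\qquad H_{\bM'}=H\ \text{ on }(a,b).
$$
Every ergodic measure has exponent $a$ or $b$.
\end{ex}

\begin{proof}[Construction]
Extend $H$ by $-\infty$ to $(-\infty,a]$. Let $\bM$ be the family of $k+1$ matrices from the proof of Theorem \ref{thm-1}, and put $M_i'=\diag(M_i,e^a)$. Then $\|M'_I\|=\max\{\|M_I\|,e^{a|I|}\}$, so the level sets with $\alpha>a$ do not change. By Proposition \ref{pro-red},
$$
P_{\bM'}(q)=\max\{\log(k+1)+aq,\ \log k+bq\},
$$
which has a corner at $t=\log(1+1/k)/(b-a)$. By \eqref{e-prod}, an ergodic measure has exponent $a$ if the letter $*$ has positive frequency, and exponent $b$ otherwise.
\end{proof}

So far the prescribed exponents have come from sequences that use the singular matrix only once. The second example shows that arbitrary compact sets arise without this feature.

\begin{ex}\label{ex-2}
Let $S\subset\R$ be non-empty and compact. There are $a<\min S$, $b>\max S$ and a finite family $\bM$ of $4\times4$ matrices such that $L_\bM=S\cup\{a,b\}$. Moreover, for each $\alpha\in S$ there is a point $x$ with $\lambda_\bM(T^jx)=\alpha$ for all $j\ge0$.
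\end{ex}

\begin{proof}[Construction]
Choose $a<\min S$, and choose $B\ge100$ and $b$ with $S\subseteq b+\psi_B([0,1])$. Let $g:\{0,1\}^\N\to S$ be continuous and onto. Carry out Sections \ref{S-4.1} and \ref{S-4.2} with $z_2=0$ and with $z_1$ defined by $b+\psi_B(z_1(\sigma))=g(\sigma0^\infty)$. For $y\in Y$ put $\alpha_y=g(\gamma)$. By \eqref{e-round} and the uniform continuity of $g$,
\begin{equation}\label{e-unif}
bn+\log\rho_{y|n}=\alpha_yn+o(n)\qquad\text{uniformly in }y\in Y .
\end{equation}

On row vectors $(\mathbf x,\eta,\zeta)\in\R^2\times\R\times\R$, let $K_\ell=\diag(e^bG_\ell,e^b,e^a)$ and
$$
(\mathbf x,\eta,\zeta)J_1=(\mathbf x,\zeta,\zeta),\qquad(\mathbf x,\eta,\zeta)J_2=(\eta\bw,0,\zeta).
$$
Let $\bM$ consist of $K_\ell$, $K_\ell J_1$ and $K_\ell J_2$, for $\ell\in\cL$. Given a sequence $x$, let $\ell_n$ be the letter of $\cL$ underlying $x_n$. Call $n$ a {\it load} if $x_n$ is of the second kind, and a {\it restart} if it is of the third kind.

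Let $W_n$ and $E_n$ be the logarithms of the maximum norms of the first two columns and of the third column of $M_{x|n}$, with $E_0=0$. Then
$$
\log\|M_{x|n}\|=\max\{W_n,E_n,an\}+O(1).
$$
If the last load or restart $t\le n$ is a load, then $E_n=at+b(n-t)$. If it is a restart, then $E_n=-\infty$. If $t_0\le n$ is the last restart, then
\begin{equation}\label{e-W}
W_n=E_{t_0-1}+b(n-t_0+1)+\log\|\bw G_{\ell_{t_0+1}\cdots\ell_n}\|.
\end{equation}
It follows that $L_\bM\subseteq[a,b]$. A sequence without restarts has exponent $b$, and a sequence consisting of restarts has exponent $a$.

{\sl Step 1. Every $\alpha\in S$ is attained.} Choose $y\in Y$ with $\alpha_y=\alpha$. Put $\vartheta=(b-\alpha)/(b-a)$ and fix an integer $R>1/\vartheta$. For large $i$, place loads at the times $\lfloor\vartheta R^i\rfloor$ and restarts at the times $R^i$. After each restart, let the $\ell_n$ spell $y$ from its beginning. Then $E_{R^i-1}=\alpha R^i+O(1)$ and $E_n\le\alpha n+O(1)$. By \eqref{e-unif}, \eqref{e-W} and Proposition \ref{pro-test}, $W_n=\alpha n+o(n)$. So $\lambda_\bM(x)=\alpha$. Deleting $j$ initial letters changes all these estimates only by constants, so $\lambda_\bM(T^jx)=\alpha$.

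{\sl Step 2. If $\lambda_\bM(x)=\alpha\in(a,b)$, then $\alpha\in S$.} Such an $x$ has at least one restart. Fix $\alpha'\in(a,\alpha)$ and put $\kappa=(b-a)/(b-\alpha')>1$. We claim that there are arbitrarily large $t$ such that $(t,\kappa t]$ contains no restart and $E_n\le\alpha'n$ on $[t,\kappa t]$.

Suppose first that $E_n>\alpha'n$ for infinitely many $n$. For such a large $n$, the last load or restart $t\le n$ is a load. Since $at+b(n'-t)\le\alpha'n'$ exactly when $n'\le\kappa t$, we have $n>\kappa t$, and $t$ has the required properties. These $t$ are unbounded, because $\alpha<b$. Suppose next that $E_n\le\alpha'n$ for all large $n$. A restart at a large time $n$ would give $\log\|M_{x|n}\|\le\alpha'n+O(1)$. So there are only finitely many restarts, and every large $t$ works. This proves the claim.

For $t$ as in the claim, $W_n=\alpha n+o(t)$ on $[t,\kappa t]$. Let $t_0\le t$ be the last restart. Let $t_1\le\kappa t$ be the largest time such that $\ell_{t_0+1}\cdots\ell_{t_1}$ is a prefix of some $y\in Y$. By \eqref{e-W} and Proposition \ref{pro-test}, $W_n-bn$ varies by $O(1)$ on $[t_1,\kappa t]$. Since $\alpha<b$, this forces $t_1=\kappa t-o(t)$. Now \eqref{e-unif} gives
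$$
\alpha(t_1-t)+o(t)=W_{t_1}-W_t=\alpha_y(t_1-t)+o(t).
$$
Letting $t\to\infty$, we see that $\alpha$ is a limit of points of $S$. Hence $\alpha\in S$.
\end{proof}

\appendix
\section{Matrices of size two}\label{A}

\begin{proof}[Proof of Theorem \ref{thm-2}(iii)]
Suppose first that the matrices have no common invariant line. By \cite[Proposition 2.8]{Fen09}, there are $C>0$ and $r\in\N$ such that for all words $I,J$ there is a word $K$ with $|K|\le r$ and
$$
\|M_{IKJ}\|\ge C\|M_I\|\|M_J\| .
$$
Let $\alpha,\alpha'\in L_\bM$ be attained at $x,x'$, and let $0<t<1$. For $j=1,2,\dots$ append the words $x|\lfloor tj\rfloor$ and $x'|(j-\lfloor tj\rfloor)$, inserting a connecting word $K$ before each of them. After step $j$ the length is $n_j=j^2/2+O(j)$, and the logarithm of the norm is $(t\alpha+(1-t)\alpha')n_j+o(n_j)$. Since $n_{j+1}/n_j\to1$, sub-multiplicativity shows that the resulting sequence has exponent $t\alpha+(1-t)\alpha'$. So $L_\bM$ is an interval.

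Otherwise we may discard zero matrices and assume that
$$
M_i=\begin{pmatrix}a_i&b_i\\0&d_i\end{pmatrix}.
$$
For a probability vector $p$, put $A(p)=\sum p_i\log|a_i|$ and $D(p)=\sum p_i\log|d_i|$, with $0\log0=0$. The sets
$$
I_1=\R\cap\{A(p):A(p)\ge D(p)\},\qquad I_2=\R\cap\{D(p):D(p)\ge A(p)\}
$$
are affine images of convex sets, hence intervals, possibly empty. They lie in $L_\bM$, because the Bernoulli measure with weights $p$ has exponent $\max\{A(p),D(p)\}$ by \cite[Theorem 1.7]{FK11}. If some $a_i$ is zero, then $M_iM_j=d_jM_i$ for all $j$, so $L_\bM$ contains every finite value of $D$. In that case we enlarge $I_2$ to the interval of all these values.

It suffices to show that $L_\bM\subseteq\overline{I_1}\cup I_2$. Let $\lambda_\bM(x)=\alpha\in\R$. Let $p^{(n)}$ be the vector of letter frequencies in $x|n$, and note that $\limsup_nA(p^{(n)})\le\alpha$.

Suppose that equality holds. Then all letters of $x$ have $a_i\ne0$, and some limit point $p$ of $(p^{(n)})$ has $A(p)=\alpha$. If all letters of $x$ have $d_i\ne0$, then $D(p)\le\alpha$ and $\alpha\in I_1$. Otherwise, moving $p$ slightly towards a letter with $a_i\ne0=d_i$ shows that $\alpha\in\overline{I_1}$.

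Suppose that the inequality is strict. The second column $\mathbf c_n$ of $M_{x|n}$ then satisfies $\frac1n\log\|\mathbf c_n\|\to\alpha$ and
$$
\mathbf c_n=d_{x_n}\mathbf c_{n-1}+O(|a_{x_1}\cdots a_{x_{n-1}}|).
$$
The error term is exponentially small compared with $\|\mathbf c_n\|$. So $d_{x_n}\ne0$ for large $n$, and every limit point $p$ of $(p^{(n)})$ has $D(p)=\alpha$. If no $a_i$ is zero, then also $A(p)\le\alpha$. In either case $\alpha\in I_2$.
\end{proof}

\end{document}
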